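# Random walking shocks in ASEP at all densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs, Farkas, Kovács and Rákos proved that the second class particle in a product shock of the asymmetric simple exclusion process (ASEP) performs a simple random walk, provided that the two densities and the asymmetry satisfy an algebraic relation. We treat all densities and all asymmetries. We prove an exact identity that contains their ASEP theorem as a special case. We construct, for every shock, a probability measure that performs an exact simple random walk. Finally, we couple the second class particle in an arbitrary product shock to a simple random walk so that the error is of order one, uniformly in time.

## 1. Setting and results

Fix $p>q\ge0$ and $0<\rho<\lambda<1$. A configuration is an element $\omega\in\{0,*,1\}^{\mathbb Z}$, where a star is a second class particle. Order the symbols by $0<*<1$. The contents of sites $i,i+1$ are exchanged at rate $p$ if $\omega_i>\omega_{i+1}$, and at rate $q$ if $\omega_i<\omega_{i+1}$. This is the basic coupling of two ordered ASEPs. Write $L=\sum_iL_i$ for the generator, $S(t)$ for the semigroup, and $(T_x\omega)_i=\omega_{i-x}$.

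If $\omega$ has exactly one star, let $X$ be its position and put $\hat\omega=T_{-X}\omega$. Let $\nu_x$ be the product measure with a star at $x$, density $\rho$ to its left and density $\lambda$ to its right. Let $\pi$ be the product measure on $\{0,1\}^{\mathbb Z}$ with density $\rho$ at sites $i\le0$ and $\lambda$ at sites $i>0$. Put

$$r=\frac{\lambda(1-\rho)}{\rho(1-\lambda)},\qquad P=\frac{(p-q)\lambda(1-\lambda)}{\lambda-\rho},\qquad Q=\frac{(p-q)\rho(1-\rho)}{\lambda-\rho}.$$

Let $W$ be the continuous-time simple random walk from $0$ with right rate $P$ and left rate $Q$. Then

$$\mathbb E z^{W_t}=e^{t\Lambda(z)},\qquad \Lambda(z)=P(z-1)+Q(z^{-1}-1).$$

### Previous results

The ASEP case of the main theorem of Balázs, Farkas, Kovács and Rákos [1, Theorem 3.1], integrated in time, is

$$\nu_0S(t)=\sum_k\mathbb P(W_t=k)\,\nu_k\qquad\text{provided that } r=p/q.\tag{1.1}$$

Belitsky and Schütz [5] had proved the version without a second class particle. Both papers also treat several density steps, each satisfying the constraint. Later work covers several species [6], zero range processes [3], open boundaries [19] and semi-open boundaries [2]. All of it keeps an algebraic constraint on each density step. For $q=0$, the constraint in (1.1) has no solution with $0<\rho<\lambda<1$.

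For general densities, Ferrari, Kipnis and Saada [14] and Ferrari [11] showed that the shock stays sharp and that the second class particle follows it. Derrida, Lebowitz and Speer [9] found the stationary measure seen from this particle. Ferrari and Fontes [12] proved that $\operatorname{Var}X_t/t\to P+Q$ and that the fluctuations are Gaussian. Their approximation of $X_t$ has error $o(\sqrt t)$. Domain wall theory [17] postulates that a general shock moves like $W$. To my knowledge, this has not been proved beyond the diffusive scale for general densities.

### New results

The following theorems hold for **all** $p>q\ge0$ and $0<\rho<\lambda<1$. Put

$$\chi(x)=\frac{|x|}{\log^2(e^2+|x|)}.$$

**Theorem 1 (exact identity with a second class particle).** For $z$ in a complex neighbourhood of $1$ there are explicit functions $F_z\in L^1(\nu_0)$, defined in Section 3, with the following property. If $\omega(0)\sim\nu_0$, then for all $t\ge0$ and all bounded measurable $\varphi$,

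$$\mathbb E\big[F_z(\omega(0))\,z^{X_t}\,\varphi(\hat\omega(t))\big]=e^{t\Lambda(z)}\int F_z\,\varphi\,d\nu_0.\tag{1.2}$$

For real $z$ we have $F_z\ge0$ and $\int F_z\,d\nu_0>0$. If $r=p/q$, then $F_z\equiv1$.

When $F_z\equiv1$, comparing coefficients of $z^k$ in (1.2) gives exactly (1.1).

**Theorem 2 (every shock has a random walking version).** There is a probability measure $\mu$ on $\{0,1\}^{\mathbb Z}$ whose translates $\mu_j=T_j\mu$ satisfy

$$\mu_jS(t)=\sum_k\mathbb P(W_t=k)\,\mu_{j+k}\qquad(t\ge0).\tag{1.3}$$

It is a shock with densities $\rho,\lambda$ in the following sense. For some $\varepsilon,c,C>0$:

1. $c\sum_xe^{-\chi(\varepsilon x)}T_x\pi\le\mu\le C\sum_xe^{-\chi(\varepsilon x)}T_x\pi$.
2. The marginals of $\mu$ and $\pi$ outside $[-n,n]$ are within $Ce^{-c\chi(n)}$ in total variation.

**Theorem 3 (random walk up to an error of order one).** Suppose that, outside some interval $[-N,N]$, the law of $\omega(0)$ is product Bernoulli with density $\rho$ on the left and $\lambda$ on the right. Inside the interval it is arbitrary, with any number of stars. Then the processes $\omega(\cdot)$ and $W$ can be coupled so that

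$$\mathcal E_t=\max\{|x-W_t|:\omega_x(t)=*\}\qquad(\max\emptyset=0)$$

satisfies

$$\sup_{t\ge0}\mathbb P(\mathcal E_t>n)\le Ce^{-c\chi(n)}\qquad(n\ge0).\tag{1.4}$$

Almost surely, $\mathcal E_t=O(\log t\,(\log\log t)^2)$ as $t\to\infty$.

If $\omega(0)\sim\nu_0$, then $X$ is itself a simple random walk if and only if $r=p/q$. So the error cannot be removed in any other case.

Under $\nu_0$, the invariance principle and the law of the iterated logarithm therefore pass from $W$ to $X$. All moments of $X_t-W_t$ are bounded in $t$, so

$$\mathbb EX_t=(P-Q)t+O(1),\qquad \operatorname{Var}X_t=(P+Q)t+O(\sqrt t).\tag{1.5}$$

The paper concerns ASEP only. It makes no claim about the zero range and bricklayers' processes of [1].

### Method and credit

We add a second Bernoulli layer whose densities depend on $z$, and we weight the difference path of the two layers. This gives eigenmeasures of the dynamics. Superposing them over a short arc of the unit circle gives (1.3), and the main estimate shows that the superposition is positive.

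Two-layer weights have been used for stationary measures of open ASEP [7, 18]. Lemma 2 is a path form of the quadratic algebra used in [9], and the product (2.3) resembles the duality functions of [8]. Lemma 5 uses Ingham's product [16]. Lemma 6 adapts a construction of Diaconis and Fill [10]. Lemma 7 follows the labelling method of [14]; see also [4].

Constants $c,C>0$ may change from line to line. They depend only on $p,q,\rho,\lambda$, and in Section 6 on $N$. We use the convention $0^0=1$ and the notation

$$\tau=q/p,\qquad\theta=r\tau,\qquad\kappa=\frac{1-\rho}{1-\lambda}.$$

Note that $\kappa/r=\rho/\lambda$.

## 2. A weight on two-layer words

For an absolutely summable power series $f(s)=\sum_kf_ks^k$, define

$$\ell(f)=\sum_{k\ge0}f_k\prod_{j=0}^{k-1}(1-\theta\tau^j).$$

The products are bounded in $k$, so $\ell$ is continuous for the norm $\sum|f_k|$. Write $f^\tau(s)=f(\tau s)$. Checking on monomials gives

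$$\ell((1-s)f)=\theta\,\ell(f^\tau).\tag{2.1}$$

Consequently

$$\ell((1-\tau^ls)f)=(1-\tau^l)\,\ell(f)+\theta\tau^l\,\ell(f^\tau).\tag{2.2}$$

**Lemma 1.** Let $f=\prod_{j=1}^d(1-\tau^{l_j}s)$ with all $l_j\ge1$. For every $\epsilon>0$,

$$\prod_j(1-\tau^{l_j})\le\ell(f)\le C_\epsilon(1+\epsilon)^d.$$

*Proof.* The lower bound follows from (2.2) by induction on $d$. The same induction, with Pascal's rule, shows that if all $l_j\ge k$, then

$$\ell(f)\le\sum_{j=0}^d\binom dj\theta^j\tau^{jk+j(j-1)/2}.$$

Take $k=1$ and use $\theta^j\tau^{j(j+1)/2}\le C_\epsilon\epsilon^j$. ∎

Let $\omega$ have a single star, at $x$, and let $\xi\in\{0,1\}^{\mathbb Z\setminus\{x\}}$. The pair $(\omega,\xi)$ is a *word*. It has a star at $x$, and at every other site the pair $(\omega_i,\xi_i)$ is one of the letters

$$U=(1,0),\qquad D=(0,1),\qquad O=(0,0),\qquad I=(1,1).$$

The *path* of the word is defined by $h_0=0$ and, for $y\ge1$,

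$$h_y=\sum_{i=1}^y(\omega_{x+i}-\xi_{x+i}),\qquad h_{-y}=-\sum_{i=1}^y(\omega_{x-i}-\xi_{x-i}).$$

Read from left to right, $U$ is an up step, $D$ is a down step, and $O,I$ are flat. Call the word *admissible* if $\liminf_{|y|\to\infty}h_y/|y|>0$.

For an admissible word, let $m=-\min h\ge0$. For $l\ge1$, let $d_l$ be the number of down steps from height $-m+l$ to height $-m+l-1$. Then $1\le d_l=O(l)$. Define

$$f(s)=\prod_{l\ge1}(1-\tau^ls)^{d_l-1},\qquad \Psi=\theta^m\,\ell(f).\tag{2.3}$$

The product converges in norm because $\sum_l d_l\tau^l<\infty$. By Lemma 1,

$$\Psi\ge\theta^m\prod_{l\ge1}(1-\tau^l)^{d_l-1}\ge0.\tag{2.4}$$

If $r=p/q$, then $\theta=1$ and $\ell(f)=f(0)$, so $\Psi\equiv1$.

In the next lemma we compare admissible words that agree outside one bond, and we display only that bond.

**Lemma 2.** Exchanging a flat letter with a neighbouring letter or star does not change $\Psi$. Moreover,

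$$\Psi(UD)-\tau\Psi(DU)=(1-\tau)\Psi(IO),$$

$$\Psi(U*)=\theta\,\Psi(*U),\qquad \Psi(*D)=\theta\,\Psi(D*).$$

*Proof.* Flat steps affect neither $m$ nor $f$. In each of the last two identities, the two paths have the same shape, and the star sits one level higher on the left-hand side. So $f$ is the same and $m$ is larger by one.

Now take a path with data $m,f$, and insert a two-step excursion at a point of height $-m+l$, where $l\ge0$. The new weight is

$$\theta^m\ell((1-\tau^{l+1}s)f)\ \text{ for }UD,\qquad \theta^m\ell((1-\tau^ls)f)\ \text{ for }DU.\tag{2.5}$$

This is immediate from (2.3), except for $DU$ with $l=0$. In that case the minimum drops by one and the weight is $\theta^{m+1}\ell(f^\tau)$, which agrees with (2.5) by (2.1). The first identity now follows from $(1-\tau^{l+1}s)-\tau(1-\tau^ls)=1-\tau$. ∎

## 3. The functions $F_z$

Put

$$\rho_z=\rho+\frac{\rho(1-\rho)}{\lambda-\rho}(z^{-1}-1),\qquad \lambda_z=\lambda-\frac{\lambda(1-\lambda)}{\lambda-\rho}(z-1).$$

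Direct substitution gives

$$(1-\rho)(1-\lambda_z)=z(1-\lambda)(1-\rho_z),\qquad \rho\lambda_z=z\lambda\rho_z,\tag{3.1}$$

$$(p-q)(\lambda+\rho_z-\rho-\lambda_z)=\Lambda(z).\tag{3.2}$$

Let $z$ be real and so close to $1$ that $0<\rho_z<\lambda$ and $\rho<\lambda_z<1$. Let $\mathsf P^z$, with expectation $\mathsf E^z$, be the product law of $\xi$ with density $\lambda_z$ at negative sites and $\rho_z$ at positive sites. If $\omega$ has its star at $0$ and has asymptotic densities $\rho,\lambda$, the word $(\omega,\xi)$ is $\mathsf P^z$-almost surely admissible. Define

$$F_z(\omega)=\mathsf E^z\,\Psi(\omega,\xi).\tag{3.3}$$

The event $m=0$ has positive probability under $\nu_0\otimes\mathsf P^z$. Hence (2.4) gives $F_z\ge0$ and $\int F_z\,d\nu_0>0$.

For $y\ge0$, set

$$v_y(\omega)=\prod_{i=1}^y\kappa r^{-\omega_i},\qquad v_{-y}(\omega)=\prod_{i=1}^y\kappa^{-1}r^{\omega_{-i}}.$$

Put $u_y=1/v_y(\xi)$. Then

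$$r^{-h_y}=v_y(\omega)\,u_y\qquad(y\in\mathbb Z).\tag{3.4}$$

Both $v_y$ under $\nu_0$ and $u_y$ under $\mathsf P^1$ are products of $|y|$ independent, nonconstant, positive variables of mean one.

**Lemma 3.** There are $\delta\in(0,1/4)$ and $c_1>0$ with the following properties. Put

$$B(\omega)=\sum_ye^{-c_1|y|}v_y(\omega),$$

so that $B\in L^1(\nu_0)$. For $\nu_0$-almost every $\omega$, the function $z\mapsto F_z(\omega)$ extends analytically to the disc $|z-1|<2\delta$. On this disc,

$$|F_z|\le CB,\qquad |F_z-F_{z,n}|\le Ce^{-c_1n}B,$$

where $F_{z,n}$ is analytic in $z$ and depends only on the sites in $[-n,n]$.

*Proof.* Let $\Psi_n$ be the weight of the word obtained by replacing all letters left of $-n$ by $D$ and all letters right of $n$ by $U$. Then $\Psi_0=1$.

For an admissible word, $\Psi_n\to\Psi$. Indeed, for large $n$ the truncated word has the same $m$, and its down-step counts are at most $d_l$. For each fixed $l$ the count eventually equals $d_l$. So the products (2.3) converge in norm.

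To pass from $\Psi_{n-1}$ to $\Psi_n$, restore the letter at $n$ and then the letter at $-n$. The first operation changes the weight only if the restored letter is $D$. It then inserts an excursion $DU$ at height $h_{n-1}$. The second changes the weight only if the restored letter is $U$. It then inserts $DU$ at height $h_{-(n-1)}$.

By (2.5) and (2.1), each such change equals

$$-\theta^m\tau^{h_j+m}\,\ell(sf)=-\theta^m\tau^{h_j+m}\big(\ell(f)-\theta\ell(f^\tau)\big),\qquad j=\pm(n-1).$$

Here $m,f$ belong to the word before the change. The polynomial $f$ has at most $2n$ factors, and $m=-h_y$ for some $|y|\le n$.

Choose $\beta\in(0,1/2)$ with $\tau\le r^{-\beta}$. Then $\theta\le r^{1-\beta}$, and (3.4) gives

$$\theta^m\tau^{h_j+m}\le r^{(1-2\beta)m-\beta h_j}\le\sum_{|y|\le n}(v_yu_y)^{1-2\beta}(v_ju_j)^\beta.$$

By Hölder's inequality and the strict form of Jensen's inequality,

$$\mathsf E^1\big[u_y^{1-2\beta}u_j^\beta\big]\le(\mathsf E^1u_y)^{1-2\beta}\big(\mathsf E^1u_j^{1/2}\big)^{2\beta}\le e^{-c(n-1)}.$$

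Since $v_0=1$, we also have $v_y^{1-2\beta}v_j^\beta\le V_n:=\sum_{|y|\le n}v_y$. Lemma 1, with a small enough $\epsilon$, now gives some $c_1>0$ such that

$$\mathsf E^1|\Psi_n-\Psi_{n-1}|\le Ce^{-3c_1n}V_n\le Ce^{-2c_1n}B.$$

Put $F_{z,n}=\mathsf E^z\Psi_n$. This is a finite sum in which each probability is a product of $2n$ factors from $\{\rho_z,1-\rho_z,\lambda_z,1-\lambda_z\}$. It therefore makes sense, and is analytic, for complex $z\ne0$.

Choose $\delta$ so small that (3.3) is defined at the real points of the disc, and that each of these four factors has modulus at most $e^{c_1/2}$ times its value at $z=1$ throughout the disc. Then

$$|F_{z,n}-F_{z,n-1}|\le e^{c_1n}\,\mathsf E^1|\Psi_n-\Psi_{n-1}|\le Ce^{-c_1n}B.$$

So $F_{z,n}$ converges uniformly on the disc whenever $B<\infty$, with the stated bounds. For real $z$, the same estimate shows that $\Psi_n$ converges in $L^1(\mathsf P^z)$. The limit of $F_{z,n}$ is therefore (3.3). ∎

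**Lemma 4.** There are $\gamma\in(0,\log(\lambda/\rho))$ and $c>0$ such that $F_1(\omega)\ge c$ for $\nu_0$-almost every $\omega$ satisfying

$$v_y(\omega)\le\kappa e^{\gamma(|y|+1)}\quad\text{for all }y.\tag{3.5}$$

*Proof.* Under $\mathsf P^1$, the sequences $(\log u_y)_{y\ge0}$ and $(\log u_{-y})_{y\ge0}$ are independent random walks with negative drifts. Choose $\gamma<\log(\lambda/\rho)$ so that both drifts are below $-2\gamma$. Choose $n_0$ with $\kappa e^\gamma\le e^{\gamma n_0}$. Consider the event

$$\{\xi_i=0,\ \xi_{-i}=1\text{ for }1\le i\le n_0\}\cap\{u_y\le e^{-2\gamma|y|}\text{ for all }y\}.$$

It does not depend on $\omega$, and it has positive probability. Indeed, the prescribed values make the first $n_0$ steps of both walks as small as possible, and a walk with negative drift stays nonpositive forever with positive probability.

On this event, $h_y\ge0$ for $|y|\le n_0$. By (3.4) and (3.5), also $h_y\log r\ge\gamma(|y|-n_0)$ for all $y$. Hence $m=0$ and $d_l\le Cl$. By (2.4), $\Psi\ge\prod_l(1-\tau^l)^{Cl}>0$ on the event. ∎

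## 4. Proof of Theorem 1

Only (1.2) remains to be proved. Fix a real $z$ with $|z-1|<2\delta$. Define a measure on words, and its $\omega$-marginal, by

$$\mathcal M=\sum_xz^{-x}\,\Psi\cdot T_x(\nu_0\otimes\mathsf P^z),\qquad M=\sum_xz^{-x}\,T_x(F_z\nu_0).$$

Call a function $\varphi(\omega)$ *$k$-local* if it depends only on the sites in $[-k,k]$ and vanishes unless the star lies there. Let $A_i$ be the symbol of the word at site $i$, and set

$$|O|=0,\qquad |U|=|D|=|{*}|=1,\qquad |I|=2.$$

**Step 1: one bond.** We claim that for every $k$-local $\varphi$ and every $i$,

$$\int L_i\varphi\,d\mathcal M=(p-q)\int\varphi\cdot(|A_{i+1}|-|A_i|)\,d\mathcal M.\tag{4.1}$$

Fix the word outside the bond $(i,i+1)$. Let $\langle AA'\rangle$ be the relative weight under $\mathcal M$ of the content $AA'$ of the bond. Let $\alpha_-,\alpha_+$ be the laws of one letter to the left and to the right of the star under $\nu_0\otimes\mathsf P^z$.

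If the star is outside the bond, then

$$\langle AA'\rangle=\alpha(A)\alpha(A')\Psi(AA'),$$

where $\alpha$ is one of $\alpha_\pm$. Note that $\alpha(U)\alpha(D)=\alpha(I)\alpha(O)$.

If the star is in the bond, the outside letters have the same product law for both of its positions, and

$$\langle A*\rangle=z^{-i-1}\alpha_-(A)\Psi(A*),\qquad \langle *A\rangle=z^{-i}\alpha_+(A)\Psi(*A).$$

By (3.1), the ratio $\alpha_-(A)/(z\alpha_+(A))$ equals $1,1,r^{-1},r$ for $A=O,I,U,D$ respectively.

Lemma 2 therefore gives $\langle AA'\rangle=\langle A'A\rangle$ whenever $A$ or $A'$ is flat, and

$$p\langle UD\rangle-q\langle DU\rangle=(p-q)\langle IO\rangle,\qquad p\langle U*\rangle=q\langle *U\rangle,\qquad p\langle *D\rangle=q\langle D*\rangle.$$

For $a,b\in\{0,*,1\}$, let $[ab]$ be the sum of $\langle AA'\rangle$ over the contents with $(\omega_i,\omega_{i+1})=(a,b)$. Let $J(ab)$ be the same sum with the extra factor $|A|-|A'|$. This factor vanishes unless one symbol is flat, so $J(ba)=-J(ab)$.

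For $a>b$, the relations above give

$$p[ab]-q[ba]=(p-q)J(ab).$$

Indeed, both sides equal $p-q$ times the following quantity:

- $2\langle IO\rangle+\langle UO\rangle+\langle ID\rangle$ if $(a,b)=(1,0)$;
- $\langle I*\rangle$ if $(a,b)=(1,*)$;
- $\langle *O\rangle$ if $(a,b)=(*,0)$.

The contribution to the left side of (4.1) is thus

$$\sum_{a>b}\big(p[ab]-q[ba]\big)\big(\varphi(ba)-\varphi(ab)\big)=-(p-q)\sum_{a,b}J(ab)\varphi(ab).$$

Integrating over the outside word proves (4.1).

**Step 2: all bonds.** Summing (4.1) over $-j\le i<j$, with $j>k+1$, gives

$$\int L\varphi\,dM=(p-q)\int\varphi\cdot(|A_j|-|A_{-j}|)\,d\mathcal M.$$

Only finitely many star positions contribute. For each of them, $\varphi\Psi$ is integrable with respect to a product measure, so it can be approximated in $L^1$ by functions of finitely many sites. As $j\to\infty$, we may therefore replace $|A_j|$ and $|A_{-j}|$ by their means $\lambda+\rho_z$ and $\rho+\lambda_z$. By (3.2),

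$$\int L\varphi\,dM=\Lambda(z)\int\varphi\,dM.\tag{4.2}$$

**Step 3: the semigroup.** If $\varphi$ is $k$-local, then $L\varphi$ is $(k+1)$-local and $\|L\varphi\|_\infty\le4p(k+1)\|\varphi\|_\infty$. Hence

$$\frac{\|L^n\varphi\|_\infty}{n!}\le(4p)^n\binom{k+n}n\|\varphi\|_\infty.$$

Also $M(|X|\le k+n)\le C2^{k+n}$, because $1/2<z<3/2$.

For $8pt<1$, the Taylor series $\sum_nt^nL^n\varphi/n!$ thus converges uniformly to $S(t)\varphi$, and it converges absolutely in $L^1(M)$. By (4.2),

$$\int S(t)\varphi\,dM=e^{t\Lambda(z)}\int\varphi\,dM.$$

The range of $t$ does not depend on $k$, so $MS(t)=e^{t\Lambda(z)}M$ as measures for these $t$. The semigroup property extends this to all $t$.

Now let $\varphi$ be bounded and measurable. Integrating $\varphi\mathbf 1\{X=0\}$ against both sides, and using translation invariance of the dynamics, gives (1.2) for real $z$.

Finally, $|F_z|\le CB$, and given $\omega(0)$ the variable $|X_t|$ is dominated by a Poisson variable of mean $2pt$. Both sides of (1.2) are therefore analytic in $|z-1|<2\delta$, so (1.2) holds on the whole disc. ∎

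## 5. Proof of Theorem 2

On $(0,\infty)$ the function $\chi$ is increasing and $\chi(x)/x$ is decreasing. Hence, for $0<\varepsilon\le1$,

$$\chi(x+y)\le\chi(x)+\chi(y),\qquad \varepsilon\chi(x)\le\chi(\varepsilon x)\le\chi(x)\le|x|.$$

**Lemma 5.** There are $b,C_0>0$ and a continuous function $\hat g$ such that $g_0(x)=\int_{-b}^b\hat g(s)e^{-isx}\,ds$ is real and satisfies

$$g_0\ge ce^{-\chi},\qquad |g_0^{(n)}|\le C\,C_0^n\,e^{-\chi}\quad(n\ge0).$$

*Proof.* Let $a_j=e/(j\log^2(j+1))$ and $b=2\sum_{j\ge1}a_j<\infty$. Put

$$k(\zeta)=\prod_{j\ge1}\Big(\frac{\sin a_j\zeta}{a_j\zeta}\Big)^2.$$

This entire function is the characteristic function of a symmetric law on $[-b,b]$, namely that of a sum of independent uniform variables. It is nonnegative on $\mathbb R$.

We have $|\sin\zeta/\zeta|\le e^{|\operatorname{Im}\zeta|}\min(1,|\zeta|^{-1})$. Also $a_j|x|\ge e$ whenever $j\le\chi(x)$. Hence

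$$|k(x+iy)|\le e^{2+b|y|-2\chi(x)}.$$

Cauchy's estimate on a circle of radius $n$ gives $|k^{(n)}(x)|\le e^{2+(b+2)n-2\chi(x)}$.

Take the convolution $g_0=e^{-\chi}*k$. Both bounds follow from $|\chi(x-y)-\chi(x)|\le\chi(y)$ and the integrability of $e^{-\chi}$. The Fourier transform of $g_0$ is continuous and supported in $[-b,b]$. ∎

Let $0<\varepsilon\le1$ satisfy $\varepsilon b<\delta$ and $eC_0\varepsilon\le\delta/2$. **Until $\varepsilon$ is fixed at the end of Step 2, constants do not depend on it.** For $x\in\mathbb Z$ put

$$g(x)=g_0(\varepsilon x),\qquad G(x)=e^{-\chi(\varepsilon x)},\qquad \nabla g(x)=g(x-1)-g(x).$$

The quantity $|\nabla^ng(x)|$ is at most $\varepsilon^n$ times the maximum of $|g_0^{(n)}|$ on $[\varepsilon(x-n),\varepsilon x]$. Thus

$$g\ge cG,\qquad |\nabla^ng|\le C(eC_0\varepsilon)^nG,\qquad G(x+y)\le e^{\chi(y)}G(x).\tag{5.1}$$

**Step 1: a signed random walking measure.** Put $z_s=e^{i\varepsilon s}$, so that $|z_s-1|<\delta$ for $|s|\le b$. Define

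$$K(x,\omega)=\int_{-b}^b\hat g(s)\,z_s^{-x}F_{z_s}(\omega)\,ds.$$

Expand $F_z=\sum_n(z-1)^nF^{[n]}$. The coefficients are real. By Lemma 3 and Cauchy's estimate, $|F^{[n]}|\le C\delta^{-n}B$. Since $\nabla z^{-x}=(z-1)z^{-x}$,

$$K(x,\cdot)=\sum_{n\ge0}\nabla^ng(x)\,F^{[n]}.$$

So $K$ is real, and (5.1) gives

$$|K(x,\cdot)|\le CG(x)B,\qquad |K(x,\cdot)-g(x)F_1|\le C\varepsilon\,G(x)B.\tag{5.2}$$

Hence $\mathcal N=\sum_xT_x(K(x,\cdot)\nu_0)$ is a finite signed measure. By Theorem 1, the integral of $\varphi(\hat\omega)\mathbf 1\{X=y\}$ against $\mathcal NS(t)$ is

$$\begin{aligned}
\mathbb E\big[K(y-X_t,\omega(0))\,\varphi(\hat\omega(t))\big]
&=\int_{-b}^b\hat g(s)\,z_s^{-y}e^{t\Lambda(z_s)}\int F_{z_s}\varphi\,d\nu_0\,ds\\
&=\sum_k\mathbb P(W_t=k)\int K(y-k,\cdot)\,\varphi\,d\nu_0,
\end{aligned}$$

where $\omega(0)\sim\nu_0$. In other words, $\mathcal NS(t)=\sum_k\mathbb P(W_t=k)T_k\mathcal N$.

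Replacing the star by a hole commutes with the dynamics and with translations. So the image $\tilde\mu$ of $\mathcal N$ under this map satisfies (1.3).

**Step 2: $\tilde\mu$ is positive.** Let $w_x=d(T_x\pi)/d\pi$. Then $w_0=1$ and $w_x/w_{x-1}=\kappa r^{-\eta_x}$. If $\eta_x=0$, let $\eta^x$ denote $T_{-x}\eta$ with a star placed at the origin. The image of $\nu_x$ is $T_x\pi$ conditioned on $\eta_x=0$. Therefore

$$\frac{d\tilde\mu}{d\pi}(\eta)=\frac1{1-\rho}\sum_{x:\eta_x=0}w_x\,K(x,\eta^x).\tag{5.3}$$

For $\eta_x=0$ and $y\ge0$,

$$w_x\,v_y(\eta^x)=w_{x+y},\qquad w_x\,v_{-y}(\eta^x)=\kappa\,w_{x-1-y}.\tag{5.4}$$

Let $Z=\sum_xG(x)w_x$. It is finite $\pi$-almost surely, because each $w_x$ has mean one. Since $\sum_ye^{\chi(y)-c_1|y|}<\infty$, (5.1) and (5.4) give

$$\sum_{x:\eta_x=0}G(x)\,w_x\,B(\eta^x)\le CZ.\tag{5.5}$$

We now bound the main term from below. With $\gamma$ from Lemma 4, call a site $x$ *good* if

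$$w_y\le w_xe^{\gamma|y-x|}\quad\text{for all }y.$$

A good site is empty, since $\eta_x=1$ would give $w_{x-1}/w_x=\lambda/\rho>e^\gamma$. By (5.4), the configuration $\eta^x$ then satisfies (3.5). So $F_1(\eta^x)\ge c$ at every good site, almost surely.

For each $y$, choose $x$ maximising $w_xe^{-\gamma|x-y|}$. A maximiser exists almost surely, because these numbers are summable in $x$. By the triangle inequality this $x$ is good, and $w_y\le w_xe^{-\gamma|x-y|}$. Hence

$$Z\le\sum_{x\text{ good}}w_x\sum_yG(y)e^{-\gamma|x-y|}\le C\sum_{x\text{ good}}G(x)w_x.$$

As $F_1\ge0$ and $g\ge cG$, it follows that

$$\sum_{x:\eta_x=0}g(x)\,w_x\,F_1(\eta^x)\ge cZ.\tag{5.6}$$

Combining (5.2), (5.3), (5.5) and (5.6),

$$(c-C\varepsilon)Z\le\frac{d\tilde\mu}{d\pi}\le CZ.$$

Fix $\varepsilon$ so small that $c-C\varepsilon>0$, and let $\mu$ be $\tilde\mu$ normalised to mass one. This proves (1.3) and property 1.

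**Step 3: property 2.** Define $\tilde\mu^{(n)}$ by (5.3), keeping only the terms with $|x|\le n$ and using $F_{z,n}$ in place of $F_z$. Its density depends only on the sites in $[-2n,2n]$. Its marginal outside that interval is therefore a constant multiple of the marginal of $\pi$.

Apply the argument for (5.2) to $F_z-F_{z,n}$, using the second bound of Lemma 3. This gives

$$\|\tilde\mu-\tilde\mu^{(n)}\|\le Ce^{-c_1n}+C\sum_{|x|>n}G(x)\le Ce^{-c\chi(n)}.$$

The total masses of the two measures differ by at most the same amount. Property 2 follows. ∎

## 6. Proof of Theorem 3

### 6.1 The walk as a process

**Lemma 6.** An ASEP $\eta'(\cdot)$ started from $\mu$ can be coupled with $W$ so that $T_{-W_t}\eta'(t)$ has law $\mu$ for every $t$.

*Proof.* Fix $s=2^{-n}$ and put

$$\Pi(j,k,\eta)=\mathbb P(W_s=k-j)\,\frac{d\mu_k}{d(\mu_jS(s))}(\eta).$$

All the measures here are equivalent to $\pi$. By (1.3), we can choose versions for which $\Pi(j,\cdot,\eta)$ is a probability distribution. Given the path $\eta'$, start with $W_0=0$ and successively draw $W_{(i+1)s}$ from $\Pi\big(W_{is},\cdot,\eta'((i+1)s)\big)$.

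Suppose that, given $W_0,\dots,W_{is}$ with $W_{is}=j$, the law of $\eta'(is)$ is $\mu_j$. By the Markov property, the conditional law of $\eta'((i+1)s)$ is $\mu_jS(s)$. The conditional joint law of $\big(W_{(i+1)s},\eta'((i+1)s)\big)$ is then

$$\mathbb P(W_s=k-j)\,\mu_k(d\eta).$$

By induction, $(W_{is})_{i\ge0}$ has the law of the walk sampled at multiples of $s$, and the conclusion holds at these times. Fill in the remaining times with independent bridges of the walk.

For each $n$ this is a coupling of the same two laws on Skorokhod spaces. The sequence of couplings is therefore tight, and we take a weak limit point. Neither process has a fixed time of discontinuity, so the conclusion passes to the limit at dyadic times. Right continuity extends it to all times. ∎

### 6.2 Locating a shock

Put $a=(\lambda-\rho)/4$. For $\eta\in\{0,1\}^{\mathbb Z}$, let $H$ satisfy $H(y)-H(y-1)=\eta_y-(\rho+\lambda)/2$, and define

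$$\Delta(\eta,x)=\sup_y\big[a|y-x|-H(y)+H(x)\big].$$

Let $d(\eta,\eta')$ be the number of sites at which $\eta$ and $\eta'$ differ. Then

$$\Delta(\eta,x)\le\Delta(\eta',x')+d(\eta,\eta')+2|x-x'|,\tag{6.1}$$

$$2a|x-x'|\le\Delta(\eta,x)+\Delta(\eta',x')+d(\eta,\eta').\tag{6.2}$$

The first inequality holds because $H$ is $1$-Lipschitz and $a<1$. For the second, take $y=x'$ in the first supremum and $y=x$ in the second, and add.

Under $\pi$, the variable $\Delta(\cdot,0)$ is the larger of the suprema of two random walks with bounded steps and drift $-a$. So it has an exponential tail. Property 1 of Theorem 2 and (6.1) give

$$\mu(\Delta(\cdot,0)>n)\le C\sum_xG(x)\,\pi\big(\Delta(\cdot,0)>n-2|x|\big)\le Ce^{-c\chi(n)}.\tag{6.3}$$

**Lemma 7.** Let $\omega(0)\sim\nu_0$, and let $\eta(t)$ be $\omega(t)$ with its star replaced by a hole. Then

$$\sup_t\mathbb P\big(\Delta(\eta(t),X_t)>n\big)\le Ce^{-cn}.$$

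*Proof.* Run two ASEPs $\sigma\le\zeta$ in the basic coupling. Start them from i.i.d. pairs $(\sigma_i,\zeta_i)$ with marginal densities $\rho$ and $\lambda$. Condition on there being a discrepancy at the origin at time $0$. Label the discrepancies in increasing order as $Y_k(t)$, $k\in\mathbb Z$, with $Y_0(0)=0$.

Give discrepancy $k$ a mark $b_k$, initially $0$, $*$ or $1$ according as $k<0$, $k=0$ or $k>0$. While $Y_{k+1}=Y_k+1$, let the marks $b_k,b_{k+1}$ exchange at the ASEP rates, using independent clocks. Write $b_k$ at site $Y_k$, and write the common value of $\sigma,\zeta$ at all other sites. The resulting process has the rates of Section 1 on every bond and has initial law $\nu_0$. We take it as $\omega(\cdot)$.

*The marks.* Let $R$ be the least nonnegative integer such that $b_k(t)=0$ for $k<-R$ and $b_k(t)=1$ for $k>R$. If $q=0$, then $R=0$.

Suppose that $q>0$, and condition on the paths of $\sigma,\zeta$. Replace the star mark by $0$, or by $1$. In either case the marks form an exclusion process whose bonds are switched on and off at prescribed times. The product measure with densities $1/(1+\tau^k)$ is reversible for each bond. It gives positive mass to both initial step configurations. So the law of either mark process at time $t$ is at most $C$ times this measure.

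To justify the last step, first allow only the bonds with $|k|\le j$, which gives a finite chain, and then let $j\to\infty$. Starting from a step, only finitely many marks move by time $t$. We conclude that $\mathbb P(R>n)\le Ce^{-cn}$, uniformly in $t$.

*The environment.* Let $\Gamma(y)$ be the supremum, over all intervals $\mathcal I=(y,y+n]$ or $(y-n,y]$ with $n\ge0$, of

$$\max\Big\{\sum_{i\in\mathcal I}(\lambda-a-\zeta_i(t)),\ \sum_{i\in\mathcal I}(\sigma_i(t)-\rho-a)\Big\}.$$

Under the unconditioned law $\mathbf P$, each of $\sigma(t),\zeta(t)$ is Bernoulli. So $\Gamma(0)$ has an exponential tail, uniformly in $t$. Write $x\to y$ for the event that a discrepancy starts at $x$ and is at $y$ at time $t$. By translation invariance,

$$\begin{aligned}
(\lambda-\rho)\,\mathbb P\big(\Gamma(Y_0(t))>n\big)&=\sum_y\mathbf P(0\to y,\ \Gamma(y)>n)\\
&=\sum_y\mathbf P(-y\to0,\ \Gamma(0)>n)\le Ce^{-cn}.
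\end{aligned}$$

*Conclusion.* Write $Y=Y_0(t)$ and $\Gamma=\Gamma(Y)$. Let $\tilde\eta$ equal $\sigma(t)$ on $(-\infty,Y]$ and $\zeta(t)$ on $(Y,\infty)$. Then

$$\Delta(\tilde\eta,Y)\le\Gamma,\qquad d(\eta(t),\tilde\eta)\le2R+1.$$

Each interval $\mathcal I$ in the definition of $\Gamma(Y)$ contains at least $2a|\mathcal I|-2\Gamma$ discrepancies. The label carrying the star has absolute value at most $R$. Hence $2a|X_t-Y|\le R+2\Gamma$. Now (6.1) gives $\Delta(\eta(t),X_t)\le C(1+R+\Gamma)$, which proves the lemma. ∎

### 6.3 The coupling

We use Goldstein's maximal coupling theorem [15]: two random sequences with values in a finite set can be coupled so that, for every $n$, the probability that they differ at some index greater than $n$ equals the total variation distance between the laws of their parts after $n$.

Let $\omega(0)$ be as in Theorem 3, and let $\eta^{(0)}(0)$ be obtained by turning all stars into holes. Apply Goldstein's theorem to the sequences of pairs of sites $(-k,k)$. By property 2 of Theorem 2, we can couple $\omega(0)$ with $\eta'(0)\sim\mu$ so that $d_0=d(\eta^{(0)}(0),\eta'(0))$ satisfies

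$$\mathbb P(d_0>n)\le Ce^{-c\chi(n)}.\tag{6.4}$$

Let $J\le2N+1$ be the number of stars. Fill their sites with particles one at a time, obtaining $\eta^{(0)}(0)\le\dots\le\eta^{(J)}(0)$. Run these configurations and $\eta'$ with the same Poisson clocks.

The pair $(\eta^{(0)},\eta^{(J)})$ is the process $\omega$. Its stars are the single discrepancies $X^j_t$ of the pairs $(\eta^{(j-1)},\eta^{(j)})$. On the event $J\ge j$, the initial law of the $j$-th pair is at most $C\sum_{|x|\le N}\nu_x$. So the bound of Lemma 7 applies to each pair.

Attach $W$ by sampling it from its conditional law given the path $\eta'$ in Lemma 6. The basic coupling never increases the number of discrepancies. Thus (6.2) gives

$$2a|X^j_t-W_t|\le\Delta(\eta^{(j-1)}(t),X^j_t)+\Delta(\eta'(t),W_t)+d_0+2N+1.$$

The three random terms on the right are bounded by Lemma 7, by Lemma 6 with (6.3), and by (6.4). All these bounds are uniform in $t$. This proves (1.4).

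For a large constant $A$, the probabilities $\mathbb P(\mathcal E_t>A\log t(\log\log t)^2)$ are summable over integers $t\ge3$. The number of jumps of $W$ and of the stars in a unit time interval is dominated by a Poisson variable of fixed mean. The Borel–Cantelli lemma now gives the almost sure bound.

Finally, let $\omega(0)\sim\nu_0$. If $r=p/q$, Theorem 1 shows that $X_t$ has the law of $W_t$ and is independent of $\hat\omega(t)\sim\nu_0$. By the Markov property, the process $X$ has the law of $W$.

Conversely, suppose that $X$ is a simple random walk with constant rates. By (1.5), these rates are $P$ and $Q$. At time $0$ the star jumps to the right at mean rate $p(1-\lambda)+q\lambda$, so this number equals $P$. But

$$(\lambda-\rho)\big(p(1-\lambda)+q\lambda-P\big)=q\lambda(1-\rho)-p\rho(1-\lambda),$$

and the right side vanishes exactly when $r=p/q$. ∎
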